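\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RT}{\operatorname{Re}}
\newcommand{\IT}{\operatorname{Im}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Drifting and asymmetric Kerr frequency combs]{Drifting and asymmetric frequency combs in the Lugiato-Lefever model with one-mode pumping}
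\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study traveling waves of the Lugiato-Lefever equation $\iu a_\tau=(\zeta-\iu)a-da_{xx}-|a|^2a+\iu f_0$ with constant pump. It was an open problem whether this reflection-invariant equation has periodic waves with non-zero speed, and whether it has stationary states that are not even about any point. We prove that both exist and can be asymptotically stable. The main step is an asymptotic formula for the speed of any traveling arrangement of well-separated bright solitons at large detuning. The speed is of third order in the overlap of the solitons, and its coefficient changes sign near $\pi^2f_0^2=10\zeta$. For every $N\geq3$ we obtain stable asymmetric $N$-soliton states, on the circle and on the line, which drift, stop and reverse their direction as the pump varies. We also find stable drifting combs at moderate parameters, and we show that every speed occurs for every anomalous ($d>0$) or normal ($d<0$) dispersion.
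\end{abstract}

\maketitle

\section{Introduction}

A Kerr microresonator driven by a continuous-wave laser can emit a frequency comb. Such combs, especially those carried by solitons, are used in metrology, spectroscopy and data transmission \cite{Herr,Kippenberg}. The standard model is the Lugiato-Lefever equation (LLE) \cite{LL}
\begin{equation}\label{PDE}
\iu a_\tau=(\zeta-\iu)a-da_{xx}-|a|^2a+\iu f_0,\qquad a\ 2\pi\text{-periodic in }x,
\end{equation}
with detuning $\zeta\in\R$, dispersion $d\neq0$ and pump amplitude $f_0>0$. The angle $x$ is measured in a frame that rotates with the linear group velocity. A comb corresponds to a traveling wave $a(\tau,x)=u(x-\omega\tau)$ with a non-constant profile $u$ satisfying
\begin{equation}\label{TWE}
-du''+\iu\omega u'+(\zeta-\iu)u-|u|^2u+\iu f_0=0,\qquad u\ 2\pi\text{-periodic}.
\end{equation}
For $\omega=0$ the line spacing of the comb is the free spectral range of the resonator. A solution with $\omega\neq0$ has a shifted line spacing, although nothing in \eqref{PDE} distinguishes left from right.

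Gasmi, Jahnke, Kirn and Reichel \cite{GJKR} treated two-mode pumping, where the second pump prescribes $\omega$, by continuation from solutions of \eqref{TWE}. In \cite[Section 2.2]{GJKR} they left two questions open.
\begin{itemize}
\item[(Q1)] Does \eqref{TWE} have non-constant solutions with $\omega\neq0$?
\item[(Q2)] Does \eqref{TWE} with $\omega=0$ have solutions that are not even up to a shift?
\end{itemize}
They took the absence of bifurcations from constant states for $\omega\ne0$ as an indication that the answer to (Q1) may be negative. We show that the answer to both questions is yes, even among asymptotically stable soliton combs.

Stationary solutions of \eqref{PDE} have been obtained by bifurcation from constants \cite{DH,MR,MOT} and from waves of the nonlinear Schr\"odinger equation \cite{Bengel,HSS}. The closest rigorous results are due to Bengel \cite{Bengel}, who proved stability of the bright soliton, and to Bengel and de Rijk \cite{BdR}, who built stable, even, stationary multi-soliton combs from it. The traveling pulses in \cite{BdR2} follow a traveling pump. With constant pump, drifting localized states were computed numerically in \cite{PGGK}, and those states are unstable. Asymmetric states are generally expected to drift in non-variational models, but some models have hidden structure that keeps them at rest \cite{FHKGT}.

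For solitons the drift is hard to detect. The theory of weakly interacting pulses \cite{Malomed,PGCG,Sandstede,ZM} gives at leading order a gradient system for the positions, in which every bound state is at rest. It turns out that the second-order contribution to the speed cancels as well. We compute the third order by transporting a local first integral of the profile equation around the soliton and measuring by how much it fails to return to itself.

Section~\ref{sec:main} contains the statements. The proofs occupy Section~\ref{sec:soliton} (single soliton), Section~\ref{sec:drift} (drift law), Section~\ref{sec:exist} (existence and stability) and Section~\ref{sec:small} (resonant waves). A normal form lemma is proved in the appendix.

\section{Main Results}\label{sec:main}

We prove four theorems.
\begin{itemize}
\item Theorem~\ref{main} answers (Q1) and (Q2) by one continuum of stable soliton combs.
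\item Theorems~\ref{drift} and~\ref{molecules}, from which it follows, give the speed of multi-solitons and construct stable ones.
\item Theorem~\ref{small} gives stable drifting combs at moderate parameters, and combs of any non-zero speed for any dispersion.
\end{itemize}

Let $\Omega_T=\R/T\Z$ for $0<T<\infty$ and $\Omega_\infty=\R$. The spaces $L^2(\Omega_T)$ and $H^k(\Omega_T)$ consist of complex-valued functions but are regarded as real Hilbert spaces, with $\langle v,w\rangle=\RT\int v\bar w$. Spectra refer to complexifications. A \emph{continuum} is a compact connected set.

\begin{Definition}
A solution $u$ of \eqref{TWE} is \emph{asymmetric} if no shift of $u$ is even. It is \emph{stable} if there are $C,\mu>0$ such that every solution $a$ of \eqref{PDE} with sufficiently small $r=\|a(0,\cdot)-u\|_{H^1}$ satisfies
$$
\|a(\tau,\cdot)-u(\cdot-\omega\tau-s_0)\|_{H^1}\leq Cr\eu^{-\mu\tau}\qquad(\tau\geq0)
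$$
for some $|s_0|\leq Cr$. We use the same terms for solitary waves $u\in\C+H^2(\R)$.
\end{Definition}

\begin{Theorem}\label{main}
Let $N\geq3$, $\delta>0$ and $8<m_-<10-\delta<10+\delta<m_+$. For every sufficiently large $\zeta$ there is $d_0>0$ such that, for every $d\in(0,d_0)$, equation \eqref{TWE} has a continuum $\mathcal C\subset\R^2\times H^2(\Omega_{2\pi})$ of solutions $(f_0,\omega,u)$ with the following properties:
\begin{itemize}
\item[(i)] $m=\pi^2f_0^2/\zeta$ takes every value in $[m_-,m_+]$ on $\mathcal C$,
\item[(ii)] every $u$ on $\mathcal C$ consists of $N$ bright solitons and is asymmetric and stable,
\item[(iii)] $\omega>0$ whenever $m\leq10-\delta$, and $\omega<0$ whenever $m\geq10+\delta$.
\end{itemize}
In particular, $\mathcal C$ contains a stable asymmetric solution with $\omega=0$. The same assertions hold for solitary waves on $\R$, for every $d>0$.
\end{Theorem}

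\subsection{The drift law for solitons}

For $d,\zeta>0$ we set
\begin{equation}\label{scaling}
\eps=\frac1\zeta,\qquad F=\frac{f_0}{\sqrt{2\zeta}},\qquad c=\frac{\omega}{\sqrt{\zeta d}},\qquad T=2\pi\sqrt{\zeta/d}
\end{equation}
and $a(\tau,x)=\sqrt{2\zeta}\,\psi(t,y)$ with $t=\zeta\tau$, $y=\sqrt{\zeta/d}\,x$. Then \eqref{PDE} becomes
$$
\psi_t=\cG(\psi):=\iu\psi_{yy}-(\iu+\eps)\psi+2\iu|\psi|^2\psi+\eps F\quad\text{on }\Omega_T .
$$
Traveling waves solve $\cG(\psi)+c\psi'=0$, that is,
\begin{equation}\label{ODE}
\psi''=\psi-2|\psi|^2\psi+\iu c\psi'-\iu\eps(\psi-F).
\end{equation}
Fix a compact interval $\mathcal F\subset(2/\pi,\infty)$. For $F\in\mathcal F$ define $\theta_*\in(0,\pi/2)$ by $\cos\theta_*=2/(\pi F)$. For small $\eps>0$ and $c=0$ there is an even solution $U=\psi_\infty+V$ close to $U_0=\eu^{\iu\theta_*}\sech$, with a constant background $\psi_\infty$, see \cite{Bengel} and Lemma~\ref{soliton}. The spatial eigenvalues at $\psi_\infty$ are $\pm\alpha\pm\iu\beta$, where $\alpha=1+O(\eps^2)$ and $\beta=\eps/2+O(\eps^2)$.

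Given $T\in(0,\infty]$ and positions $y_1<\dots<y_N<y_1+T$, we define the gaps $l_k=y_{k+1}-y_k$ for $1\le k<N$ and $l_0=l_N=y_1+T-y_N$. We put
$$
\ell=\min_kl_k,\qquad\rho=\eu^{-\alpha\ell},\qquad S_k=\eu^{-\alpha l_k}\sin(\beta l_k),\qquad\psi^0=\psi_\infty+\sum_{k=1}^NV_k .
$$
Here $S_k=0$ if $l_k=\infty$, and $V_k$ is $V(\cdot-y_k)$, summed over all shifts by $T\Z$ if $T<\infty$.

\begin{Definition}
A solution $(c,\psi)$ of \eqref{ODE} with $\psi-\psi_\infty\in H^2(\Omega_T)$ is an \emph{$N$-soliton of accuracy $\sigma$} if $|c|+\ell^{-1}+\|\psi-\psi^0\|_{C^1}\leq\sigma$.
\end{Definition}

\begin{Theorem}\label{drift}
For small $\eps>0$ and $F\in\mathcal F$ there is a number $\kappa(\eps,F)$ such that, for fixed $\eps$ and $N$, all $N$-solitons of accuracy $\sigma$ satisfy
\begin{equation}\label{law}
c=\frac{\kappa(\eps,F)}{N\eps^3}\sum_{k=1}^N(S_k-S_{k-1})^3+o(\rho^3)\qquad\text{as }\sigma\to0,
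\end{equation}
uniformly in $F$ and $T$. Moreover, uniformly in $F\in\mathcal F$,
\begin{equation}\label{kappa}
\lim_{\eps\to0}\kappa(\eps,F)=\frac{128}{3}\,\frac{1-4\tan^2\theta_*}{\tan^3\theta_*}.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{molecules}
For small $\eps>0$ there is $\ell_*=\ell_*(\eps,F)$, with $\beta\ell_*\to-\pi/2$ as $\eps\to0$, for which the following holds. Fix $\eps$, $N\geq3$ and $n_1,\dots,n_{N-1}\in\N_0$. For all large $n\in\N$ and all $T\in[40Nn/\eps,\infty]$ there is a continuum of triples $(F,c,\psi)$ whose $F$-components cover $\mathcal F$ and on which $(c,\psi)$ is a stable $N$-soliton of accuracy $o(1)$ with
$$
l_k=\ell_*+\frac{2\pi}{\beta}(n+n_k)+o(1)\qquad(1\leq k<N).
$$
Here $o(1)$ refers to $n\to\infty$ and is uniform in $F$ and $T$.
\end{Theorem}

\begin{Remark}
($\alpha$) For three solitons on the line the sum in \eqref{law} equals $3S_1S_2(S_1-S_2)$. \\
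($\beta$) Zero is an algebraically simple eigenvalue of the linearization at each solution in Theorem~\ref{molecules}. So we obtain non-constant solutions with $\omega\neq0$ that are non-degenerate in the sense of \cite{GJKR}, as required at the starting point of the continuation studied there. \\
($\gamma$) The speeds in Theorem~\ref{main} are exponentially small, because $\ell\approx4\pi n\zeta$. The next result shows that stable drift need not be this slow.
\end{Remark}

\subsection{Drift caused by a resonance of two modes}

\begin{Theorem}\label{small}
\begin{itemize}
\item[(i)] Every neighborhood of $(d,\zeta,f_0)=(\frac12,\frac54,\frac{\sqrt5}2)$ contains a non-empty open set of parameters for which \eqref{TWE} has a stable non-constant solution with $C^{-1}\|u'\|_2\leq|\omega|\leq C\|u'\|_2$. Here $C$ is an absolute constant.
\item[(ii)] For every $d\neq0$ and every $\omega\neq0$ there are $\zeta,f_0>0$ for which \eqref{TWE} has a non-constant solution.
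\end{itemize}
\end{Theorem}

We make no stability claim in (ii), and we do not decide whether asymmetric solutions with $\omega=0$ also exist for $d<0$.

\section{Properties of the single soliton}\label{sec:soliton}

In Sections~\ref{sec:soliton}--\ref{sec:exist} all objects depend continuously on $F\in\mathcal F$ and all estimates are uniform in $F$. We view \eqref{ODE} as a flow on $\C^2$, with equilibrium $(\psi_\infty,0)$ and $\psi_\infty=O(\eps)$. The reflection $y\mapsto-y$ changes $c$ to $-c$ and acts on phase space by $R(\psi,\psi')=(\psi,-\psi')$. A monomial has \emph{bidegree} $(k,k')$ if it has degree $k$ in $(z,\bar z)$ and degree $k'$ in $(w,\bar w)$. The following lemma is proved in the appendix.

\begin{Lemma}\label{NF}
For small $(\eps,c)$ there are coordinates $(z,w)\in\C^2$ centered at the equilibrium, defined on a fixed neighborhood and of class $C^8$ jointly with the parameters, in which the reflection is $(z,w,c)\mapsto(w,z,-c)$ and \eqref{ODE} reads
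\begin{equation}\label{normalform}
z'=A_{\eps,c}z+g_{\eps,c}(z,w),\qquad w'=-A_{\eps,-c}w-g_{\eps,-c}(w,z).
\end{equation}
Here $A_{\eps,c}$ is real-linear, and $g_{\eps,c}$ is a polynomial whose monomials have bidegrees $(k+1,k)$ with $k\geq1$. Both are smooth in the parameters, $A_{\eps,0}=1-\frac{\iu}{2}\eps+O(\eps^2)$, and the cubic part of $g_{0,0}$ is $-2|z|^2w-z^2\bar w$. For $\eps=c=0$ we have $(z,w)=\frac12(\psi+\psi',\psi-\psi')$ up to terms of second order.
\end{Lemma}

For small $\eps>0$ we can thus write $A_{\eps,0}=\alpha-\beta\mathbf j$, where $\mathbf j$ is real-linear, $\mathbf j^2=-1$, and $\mathbf j\to\iu$ as $\eps\to0$. We shrink the neighborhood so that
\begin{equation}\label{rates}
|z|'\geq0.9\alpha|z|,\qquad|w|'\leq-0.9\alpha|w|.
\end{equation}
Fix $y_*$ so large that the orbits of $\eu^{\iu\theta}\sech y$ lie in its interior for $|y|\geq y_*$. For $\eps=c=0$ these orbits satisfy
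\begin{equation}\label{tail0}
z=0,\qquad w=2\eu^{\iu\theta-y}\qquad(y\geq y_*).
\end{equation}

Along solutions of \eqref{ODE} the functions
$$
H=|\psi'|^2-|\psi|^2+|\psi|^4-2\eps F\IT\psi,\qquad J=\IT(\bar\psi\psi')-\tfrac c2|\psi|^2
$$
obey
\begin{equation}\label{HJ}
H'=-2\eps\IT(\bar\psi\psi'),\qquad J'=\eps(F\RT\psi-|\psi|^2).
\end{equation}
Near the circle $|\psi|=1$, $\psi'=0$, the set $\Sigma=\{\RT(\bar\psi\psi')=0\}$ is a transversal section with coordinates $\theta=\arg\psi$, $H$ and $J$. We describe its points by
$$
p=(\theta,\xi,\eta),\qquad\text{where } H=-4\eps\xi,\quad J=2\eps\eta .
$$
The reflection takes $(p,c)$ to $(Rp,-c)$ with $Rp=(\theta,\xi,-\eta)$.

For $\eps=0$ the stable manifold consists of the solutions $\nu\eu^{\iu\theta+\iu cy/2}\sech(\nu y)$ with $\nu=\sqrt{1-c^2/4}$, and it meets $\Sigma$ in $H=J=0$. By smooth dependence on parameters, this intersection continues as a curve $(\xi,\eta)=(\xi_s,\eta_s)(\theta,c,\eps)$, with $\xi_s,\eta_s$ smooth up to $\eps=0$. At the equilibrium $H,J=O(\eps^2)$, so integration of \eqref{HJ} over $(0,\infty)$ gives
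\begin{equation}\label{Melnikov}
\xi_s(\theta,c,0)=-\frac{c\nu}{4},\qquad\eta_s(\theta,0,0)=-G(\theta),\qquad G(\theta):=\frac12\Bigl(\frac{\cos\theta}{\cos\theta_*}-1\Bigr).
\end{equation}
Since $\theta_*$ is a simple zero of $G$, for $c=0$ the curve meets $\eta=0$ at a point $p_\eps=p_*+O(\eps)$, where $p_*=(\theta_*,0,0)$. The solution through $p_\eps$ is the even soliton $U=\psi_\infty+V$, and $\|U-U_0\|_\infty=O(\eps)$.

Let $w_*$ be the $w$-coordinate of $U$ at $y_*$. By \eqref{tail0}, $w_*\to2\eu^{\iu\theta_*-y_*}$ as $\eps\to0$. For $y\leq-y_*$ the soliton has $w=0$ and $z=\exp((y+y_*)A_{\eps,0})w_*$. Consequently
\begin{equation}\label{tail}
(V,V')=(V_-,V_-')+O(\eu^{2\alpha y})\quad(y\leq0),\qquad V_-(y)=\eu^{\alpha y}(v_1\cos\beta y+v_2\sin\beta y),
\end{equation}
where $v_1\to2\eu^{\iu\theta_*}$ and $v_2\to-2\iu\eu^{\iu\theta_*}$ as $\eps\to0$.

The linearization of $\cG(\psi)+c\psi'$ is $\cA_\psi=-\iu L_\psi-\eps$, with the self-adjoint operator
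$$
L_\psi\varphi=-\varphi''+\iu c\varphi'+\varphi-4|\psi|^2\varphi-2\psi^2\bar\varphi .
$$
For $c=0$ we write $\cA=\cA_U$, and we denote the multiplication operator $\cA_U-\cA_{\psi_\infty}$ by $\cV$. The location of the eigenvalues in the next lemma is due to Bengel \cite{Bengel}. We include a proof because we need uniformity in $F$.

\begin{Lemma}\label{soliton}
There are $r_0,C>0$ such that the following holds for small $\eps>0$.
\begin{itemize}
\item[(i)] The spectrum of $\cA$ in $\{|\mu|\leq r_0\}$ consists of four simple eigenvalues $0$, $-2\eps$, $-\eps\pm\iu\mu_\eps$, with $\mu_\eps>0$ of exact order $\sqrt\eps$. Their joint spectral projection $\widehat\Pi$ satisfies
\begin{equation}\label{coercive}
\langle L_U\varphi,\varphi\rangle\geq C^{-1}\|\varphi\|_{H^1}^2-C\|\widehat\Pi\varphi\|_2^2\qquad(\varphi\in H^1(\R)).
\end{equation}
\item[(ii)] The function $\phi^*\in\ker\cA^*$ with $\langle U',\phi^*\rangle=1$ is odd, $|\eps\phi^*|\leq C\eu^{-\alpha|y|}$, and $\eps\phi^*\to\iu U_0'$ in $H^2$ as $\eps\to0$.
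\item[(iii)] There are $k_1\to8$ and $k_2\to0$ (as $\eps\to0$) such that
$$
K(l):=-\langle\cV V_-(\cdot-l),\phi^*\rangle=\eps^{-1}\eu^{-\alpha l}(k_1\cos\beta l+k_2\sin\beta l).
$$
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Put $\cB=-\iu L_U$ and $\cB_0=-\iu L_{U_0}$, so that $\|\cB-\cB_0\|=O(\eps)$. By Weinstein \cite{Weinstein}, the generalized kernel of $\cB_0$ is four-dimensional, and $L_{U_0}$ is $H^1$-coercive on the complementary spectral subspace. The isolated eigenvalue $0$ has the two Jordan chains
$$
\cB_0\bigl(\tfrac12(yU_0)'\bigr)=\iu U_0,\qquad\cB_0\bigl(-\tfrac{\iu}{2}yU_0\bigr)=U_0' .
$$
Hence \eqref{coercive} holds for $\eps=0$ and persists, and $\cB$ has two small eigenvalues on even functions and two on odd functions. Each pair has the form $\pm\mu$ with $\mu^2\in\R$, because $\cB^*=L_U\iu$ is similar to $-\cB$. The odd pair is $\pm\eps$, since $\cB U'=\eps U'$.

For the even pair we use $\cB_0^*U_0=0$ and $\langle\frac12(yU_0)',U_0\rangle=\frac12$. First-order perturbation of the Jordan block gives $\mu^2=2\langle\iu U_0,\cB^*U_0\rangle+O(\eps^2)$. As $|\cB^*U_0|\leq C\eps\sech$, we may replace $\iu U_0$ here by $\iu U$. Equation \eqref{ODE} gives $\cB(\iu U)=\iu\eps(U-F)$, and so
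$$
\mu^2=-2\pi\eps F\sin\theta_*+O(\eps^2)<0 .
$$

(ii) The eigenfunction $\phi$ of $\cB^*$ for the eigenvalue $\eps$ is odd. It can be normalized so that $\phi\to\iu U_0'$, which spans the odd kernel of $\cB_0^*$. Let $\chi=\widehat\Pi(-\frac\iu2yU_0)$. Since $\cB^2\chi=\eps^2\chi$, we have $(\cB+\eps)\chi=(1+o(1))U'$. Pairing with $\phi$ gives
$$
\langle U',\phi\rangle=(2+o(1))\eps\langle\chi,\phi\rangle=(1+o(1))\eps .
$$
The function $\phi$ solves a linear ordinary differential equation whose coefficient matrix converges exponentially, uniformly in $\eps$. The limit matrix is uniformly diagonalizable with eigenvalues $\pm\alpha\pm\iu\beta$. This gives the decay estimate.

(iii) The form of $K$ follows from \eqref{tail}. As $\eps\to0$ we have $\cV\varphi\to4\iu|U_0|^2\varphi+2\iu U_0^2\bar\varphi$. The limits of $k_1$ and $k_2$ are obtained, by dominated convergence, from $\varphi=2\eu^{\iu\theta_*+y}$ and $\varphi=2\iu\eu^{\iu\theta_*+y}$. They equal $-12\int_\R\eu^y\sech^2y\,(\sech y)'\,dy=8$ and $0$, respectively.
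\end{proof}

By (iii), the zeros of $K$ with $K'>0$ are $\ell_*+\frac{2\pi}{\beta}\Z$ for a number $\ell_*$ with $\beta\ell_*\to-\pi/2$.

\section{Proof of the drift law (Theorem~\ref{drift})}\label{sec:drift}

It is classical that the normal form at a reversible saddle-focus is integrable, see e.g.\ \cite{KLT}. Our saddle-focus degenerates as $\eps\to0$, and we need the singular limit of its first integral. Put
$$
(Z,W)=\eps^{-1/2}(z,w),\qquad q=Z\overline W,\qquad I_0=ZW\eu^{-\iu(q+\bar q)} .
$$
Let $\mathcal P$ be the complex span of the monomials in $Z,\overline Z,W,\overline W$ of bidegrees $(1,1)$, $(2,2)$ and $(3,3)$. We write $[\,\cdot\,]$ for truncation to $\mathcal P$.

\begin{Lemma}\label{integral}
For small $\eps\geq0$ there is $P_\eps\in\mathcal P$, continuous in $\eps$ and symmetric in $Z$ and $W$, with $P_0=\eu^{-2\iu\theta_*}[I_0]$. For $\eps>0$ the function $I=P_\eps(Z,W)$ satisfies, along \eqref{normalform},
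\begin{equation}\label{almost}
|I'|\leq C_\eps\bigl(|c||z||w|+|z|^4|w|^4\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
For $c=0$ the system \eqref{normalform} becomes
$$
Z'=Z-\eps\bigl(\tfrac\iu2+q+2\bar q\bigr)Z+O(\eps^2),\qquad W'=-W+\eps\bigl(\tfrac\iu2+2q+\bar q\bigr)W+O(\eps^2).
$$
Differentiation along this field maps a monomial of bidegree $(k,k)$ to a sum of monomials of bidegrees $(k',k')$ with $k'\geq k$. The leading part $(Z,-W)$ contributes nothing. After truncation we obtain an operator $\eps D_\eps$ on $\mathcal P$, with $D_\eps$ continuous at $\eps=0$.

The operator $D_0$ is triangular with respect to the degree. Its diagonal entry at $Z^j\overline Z{}^{k-j}W^{j'}\overline W{}^{k-j'}$ is $\iu(j'-j)$. So the eigenvalue $0$ has algebraic multiplicity $2+3+4=9$. We have $D_0q=-\iu q$ and $D_0(ZW)=(q-\bar q)ZW$, so $I_0$ is a first integral of the limit field. The nine independent polynomials $[I_0^j\bar I_0^{j'}]$, $1\leq j+j'\leq3$, therefore span the generalized kernel. All of them are invariant under the interchange $\mathcal S$ of $Z$ and $W$.

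Let $\pi_\eps$ be the spectral projection of $D_\eps$ for the disc $|\mu|<\frac12$. Reversibility gives $\mathcal SD_\eps=-D_\eps\mathcal S$, so $\pi_\eps$ commutes with $\mathcal S$. The projections $\frac12(1-\mathcal S)\pi_\eps$ are continuous in $\eps$ and vanish at $\eps=0$. Hence they vanish for small $\eps$. Thus $\mathcal S$ is the identity on the range of $\pi_\eps$, and $D_\eps=-D_\eps=0$ there. We set $P_\eps=\pi_\eps P_0$. This gives \eqref{almost} for $c=0$. For $c\ne0$ the coefficients in \eqref{normalform} change by $O(c)$, which gives the other term.
\end{proof}

Let $I^+(p,c)$ be the value of $I$ at $y=y_*$ on the solution that starts at $p\in\Sigma$. By symmetry the value at $y=-y_*$ is $I^+(Rp,-c)$. Note that $I^+(p_\eps,0)=0$.

\begin{Lemma}\label{limit}
As $\eps\to0$, $I^+$ converges in $C^7$ on a fixed neighborhood of $(p_*,0)$. The limit satisfies $\RT\partial_cI^+(p_*,0)=\frac14$ and
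\begin{equation}\label{Iplus}
I^+(p,0)=\bigl(\xi+\iu G(\theta)+\iu\eta\bigr)\eu^{\iu\vartheta}+O(|p-p_*|^4),\qquad\vartheta:=2(\theta-\theta_*-\xi).
\end{equation}
\end{Lemma}

\begin{proof}
The values of $z$ and $w$ at $y_*$ are $C^8$ functions of $(\theta,H,J,c,\eps)$, and $z$ vanishes on the stable manifold. So $z/\eps$ is a linear combination of $\xi-\xi_s$ and $\eta-\eta_s$ with coefficients that are $C^7$ in $(p,c,\eps)$ up to $\eps=0$. At $\eps=0$ these coefficients are $-4\partial_Hz$ and $2\partial_Jz$, taken at $H=J=0$. Since $I$ is a polynomial in $z/\eps$, $w$ and their conjugates, with coefficients continuous in $\eps$, the convergence follows.

To identify the limit, let $\eps=c=0$ and $\Delta=z\bar w+\frac14H-\frac\iu2J$. This function vanishes for $z=0$, and its quadratic part at the origin is zero by Lemma~\ref{NF}. Thus $\Delta=\Delta_1(w)z+O(|z|^2)$ with a real-linear map $\Delta_1(w)=O(|w|^2)$. Along the flow $\Delta'=(z\bar w)'=O(|z|^2)$. Therefore $\Delta_1(w)=\eu^y\Delta_1(\eu^{-y}w)$ for all $y\geq0$, and so $\Delta_1=0$. It follows that for $c=0$
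$$
\lim_{\eps\to0}q=(\xi-\xi_s)+\iu(\eta-\eta_s)=\xi+\iu G(\theta)+\iu\eta,
$$
where we used \eqref{Melnikov}. By \eqref{tail0}, $ZW=qw/\bar w$ tends to $q\eu^{2\iu\theta}$. This proves \eqref{Iplus}.

At $(p_*,0)$ both $\xi-\xi_s$ and $\eta-\eta_s$ vanish. Hence $\partial_cI^+=-\partial_c\xi_s-\iu\partial_c\eta_s$ there, and the real part is $\frac14$ by \eqref{Melnikov}.
\end{proof}

We now choose a function of $I$ that changes as little as possible across a soliton.

\begin{Lemma}\label{defect}
For small $\eps>0$ there is a real $C^6$ function $\Phi$ near $0\in\C$ such that $h=\Phi\circ I^+$ satisfies
\begin{equation}\label{jump}
h(p,c)-h(Rp,-c)=\bigl(\tfrac13h_3+o(1)\bigr)\eta^3+\bigl(2h_1+o(1)\bigr)c\qquad\text{as }(p,c)\to(p_\eps,0).
\end{equation}
As $\eps\to0$, the constants satisfy $h_1\to\frac14$ and $h_3\to8(4\tan^2\theta_*-1)/\tan^3\theta_*$.
\end{Lemma}

\begin{proof}
Let $\eps\geq0$ be small. By \eqref{Iplus} and $G'(\theta_*)\neq0$, the map $(\theta,\xi)\mapsto X+\iu Y=I^+(\theta,\xi,0,0)$ is a local diffeomorphism onto a neighborhood of $0$. We regard $\partial_\eta I^+(\theta,\xi,0,0)$ as a vector field in the $(X,Y)$-plane. It is close to $\iu$, so it has a unique local first integral $\Phi$ with $\Phi(X,0)=X$. This integral depends continuously on $\eps$ in $C^6$.

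By construction $\partial_\eta h=0$ whenever $\eta=c=0$. The left-hand side of \eqref{jump} is odd in $(\eta,c)$. Taylor's formula thus gives \eqref{jump} with $h_3=\partial_\eta^3h(p_\eps,0)$ and $h_1=\partial_ch(p_\eps,0)$.

It remains to compute these numbers at $\eps=0$. There $\nabla\Phi(0)=(1,0)$, so $h_1=\frac14$. The number $h_3$ depends only on the $3$-jet of $I^+(\cdot,0)$, and we may drop the remainder in \eqref{Iplus}. Then $I^+$ is affine in $\eta$ with slope $\iu\eu^{\iu\vartheta}$. Hence $\Phi_Y=\tan\vartheta\,\Phi_X$ and $h_3=\Phi_{YYY}(0)$. Differentiating and using $\vartheta(0)=0$, we find
$$
\Phi_{XY}(0)=\vartheta_X(0),\qquad h_3=\vartheta_{YY}(0)+2\vartheta_X(0)\vartheta_Y(0).
$$
Let $\Theta=G^{-1}-\theta_*$, with the local inverse near $\theta_*$. From $X+\iu Y=(\xi+\iu G(\theta))\eu^{\iu\vartheta}$ we get
$$
\vartheta=2\Theta(Y\cos\vartheta-X\sin\vartheta)-2(X\cos\vartheta+Y\sin\vartheta).
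$$
At the origin this gives $\vartheta_X=-2$, $\vartheta_Y=2\Theta'$ and $\vartheta_{YY}=2\Theta''-8\Theta'$. Hence
$$
h_3=2\Theta''(0)-16\Theta'(0).
$$
Finally, $G'(\theta_*)=-\frac12\tan\theta_*$ and $G''(\theta_*)=-\frac12$. So $\Theta'(0)=-2/\tan\theta_*$ and $\Theta''(0)=-4/\tan^3\theta_*$, which gives the stated value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{drift}]
Fix a small $\eps>0$ and let $\sigma\to0$. Constants may now depend on $\eps$. The solution crosses $\Sigma$ at $y_k+o(1)$, in points $p_k=(\theta_k,\xi_k,\eta_k)\to p_\eps$. We may assume that it crosses exactly at $y_k$, since this changes $S_k$ only by $o(\rho)$. Let
$$
I_k^+=I^+(p_k,c),\qquad I_k^-=I^+(Rp_k,-c)
$$
be the values of $I$ at $y_k\pm y_*$. Indices are taken modulo $N$.

\medskip\noindent
Step 1. Between $y_k+y_*$ and $y_{k+1}-y_*$ the solution stays in the domain of \eqref{normalform}. By \eqref{rates} we have $|z||w|\leq C\eu^{-0.9\alpha l_k}$ there. So $I_k^\pm=O(\rho^{0.9})$, and \eqref{almost} yields
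\begin{equation}\label{gap}
I_k^+-I_{k+1}^-=o(|c|+\rho^3).
\end{equation}
For $T=\infty$ this includes $k=N$, because then $I_N^+=I_1^-=0$. We sum \eqref{jump} over the points $p_k$. By \eqref{gap} the left-hand side telescopes, and we obtain
\begin{equation}\label{sum}
\bigl(2Nh_1+o(1)\bigr)c+\sum_k\bigl(\tfrac13h_3+o(1)\bigr)\eta_k^3=o(\rho^3).
\end{equation}

\medskip\noindent
Step 2. The number $\iota=\partial_\eta I^+(p_\eps,0)$ is close to $\iu$, and
\begin{equation}\label{eta}
I_k^+-I_k^-=(2\iota+o(1))\eta_k+O(c).
\end{equation}
Thus $\eta_k=O(\rho^{0.9}+|c|)$, and \eqref{sum} gives the preliminary bound $c=O(\rho^{2.7})$.

\medskip\noindent
Step 3. Consider a gap with $l_k\leq2\ell$. There $z'=(A_{\eps,0}+O(\rho^{0.9}))z$, and $z=w_*+o(1)$ at $y_{k+1}-y_*$. Since $\eu^{\beta\mathbf jy}$ is bounded and $\ell\rho^{0.9}\to0$, at $y_k+y_*$ we have
$$
z=\exp\bigl(-(l_k-2y_*)(\alpha-\beta\mathbf j)\bigr)w_*+o(\rho),\qquad w=w_*+o(1).
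$$
Only the part of $P_\eps$ of bidegree $(1,1)$ matters at order $\rho$. Therefore
\begin{equation}\label{Ik}
\eps I_k^+=\eu^{-\alpha l_k}(C_1\cos\beta l_k+C_2\sin\beta l_k)+o(\rho)
\end{equation}
with complex constants $C_1,C_2$. As $\eps\to0$ that part tends to $\eu^{-2\iu\theta_*}ZW$, while $w_*\to2\eu^{\iu\theta_*-y_*}$ and $\mathbf j\to\iu$. Hence $C_1\to4$ and $C_2\to4\iu$. For $l_k>2\ell$, \eqref{Ik} holds because all terms are $o(\rho)$.

Let $\Lambda:\C\to\R$ be the real-linear map with $\Lambda C_1=0$ and $\Lambda C_2=1$. Then $\Lambda\iota\to\frac14$ as $\eps\to0$. Applying $\Lambda$ to \eqref{eta} and using \eqref{gap} and \eqref{Ik}, we find
$$
\eta_k=\frac{S_k-S_{k-1}}{2\eps\,\Lambda\iota}+o(\rho).
$$
Inserted into \eqref{sum}, this gives \eqref{law} with $\kappa=-h_3/\bigl(6h_1(2\Lambda\iota)^3\bigr)$. The limit \eqref{kappa} follows from Lemma~\ref{defect}.
\end{proof}

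\section{Proof of existence and stability (Theorems~\ref{molecules} and~\ref{main})}\label{sec:exist}

This section needs only the leading-order interaction. We follow the scheme of the weak interaction theory \cite{Sandstede,ZM}, cf.\ \cite{BdR} for even solutions of the LLE, but keep the speed as an unknown. The number $\eps$ is fixed. A subscript $k$ on $\phi^*$, $\cA$, $\cV$ or a projection denotes the translate to $y_k$, and $\phi_k^*$ is periodized like $V_k$.

\begin{Lemma}\label{glue}
Let $\ell\to\infty$, $c\to0$ and $\|\psi-\psi^0\|_{H^2}\to0$. The following holds eventually, uniformly in $T$.
\begin{itemize}
\item[(i)] The spectrum of $\cA_\psi$ in $\{|\mu|\leq r_0\}$ consists of $4N$ eigenvalues, with $N$ of them within distance $\eps/2$ of each eigenvalue from Lemma~\ref{soliton}(i).
\item[(ii)] The spectral projection for $\{|\mu|<\eps/2\}$ is $\Pi_\psi=\sum_k\langle\cdot,\phi_k^*\rangle V_k'+o(1)$. On its kernel $\cA_\psi$ has a uniformly bounded inverse from $L^2$ to $H^2$.
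\item[(iii)] On the spectral subspace complementary to the $4N$ eigenvalues we have $\|\eu^{t\cA_\psi}\|_{H^1\to H^1}\leq C\eu^{-\eps t}$ for $t\geq0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Choose cut-off functions $\chi_k$, each supported in an interval, with $\sum\chi_k^2=1$, $\chi_k=1$ for $|y-y_k|\leq\ell/3$, and $\chi_k',\chi_k''=O(1/\ell)$. On the support of $\chi_k$ the coefficients of $\cA_\psi-\cA_k$ tend to zero uniformly. The same is true for the commutators with $\chi_k$. For $\mu$ in a compact subset of the resolvent set of $\cA$, the operator $\sum\chi_k(\cA_k-\mu)^{-1}\chi_k$ is therefore a two-sided inverse of $\cA_\psi-\mu$ up to $o(1)$. Thus
$$
(\cA_\psi-\mu)^{-1}=\sum_k\chi_k(\cA_k-\mu)^{-1}\chi_k+o(1)\quad\text{as operators }L^2\to H^2 .
$$
Contour integration proves (i) and (ii). It also shows that the projection for all $4N$ eigenvalues is $\widehat\Pi_\psi=\sum\chi_k\widehat\Pi_k\chi_k+o(1)$.

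The ranges of these summands are asymptotically orthogonal. If $\widehat\Pi_\psi\varphi=0$, it follows that $\widehat\Pi_k\chi_k\varphi=o(\|\varphi\|_2)$ for every $k$. By \eqref{coercive},
$$
\langle L_\psi\varphi,\varphi\rangle=\sum_k\langle L_{U(\cdot-y_k)}\chi_k\varphi,\chi_k\varphi\rangle+o(\|\varphi\|_{H^1}^2)\geq(2C)^{-1}\|\varphi\|_{H^1}^2 .
$$
The group generated by $-\iu L_\psi=\cA_\psi+\eps$ preserves this quadratic form and $\ker\widehat\Pi_\psi$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{molecules}]
Put $y_1=0$ and $\bar l_k=\ell_*+2\pi(n+n_k)/\beta$. We let $(l_1,\dots,l_{N-1},c)$ vary in the box
$$
|l_k-\bar l_k|\leq1,\qquad|c|\leq\eu^{-2\pi\alpha n/\beta}.
$$
The last bound is comparable to $\rho$. The condition on $T$ ensures $l_N\geq2\ell$ for large $n$.

\medskip\noindent
Step 1. We reduce to $N$ equations. The residual $\cG(\psi^0)$ consists of products of different solitons, so $\|\cG(\psi^0)\|_2=O(\ell\rho)$. Let $\Pi^0$ be the projection from Lemma~\ref{glue}(ii) for $\psi^0$ and speed zero. The contraction principle gives a unique small $r\in H^2\cap\ker\Pi^0$ such that $\psi=\psi^0+r$ solves $(1-\Pi^0)(\cG(\psi)+c\psi')=0$. It is continuous in all parameters, and $\|r\|_{H^2}=O(\ell\rho)$. It remains to solve
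$$
b_k:=\langle\cG(\psi)+c\psi',\phi_k^*\rangle=0\qquad(1\leq k\leq N).
$$
The exponential decay of $V$ and $\phi^*$ gives
\begin{equation}\label{residual}
\|\cA_\psi V_k'\|_2+\|\cA_\psi^*\phi_k^*\|_2=O(\ell\rho),
\end{equation}
and likewise for $\psi^0$. Hence $b_k=c+\langle\cG(\psi^0),\phi_k^*\rangle+O(\ell^2\rho^2)$.

The region $|y-y_k|>\ell/2$ contributes $O(\ell\rho^{3/2})$ to the last inner product. On $|y-y_k|\leq\ell/2$ we have
$$
\cG(\psi^0)=\cV_k\sum_{j\neq k}V_j+O\bigl(\rho^2\eu^{2\alpha|y-y_k|}\bigr).
$$
Only the two neighbors contribute at order $\rho$, and we may replace them by their tails \eqref{tail}. Since $V$ and $\cV$ are even and $\phi^*$ is odd, we get
\begin{equation}\label{reduced}
b_k=c-K(l_k)+K(l_{k-1})+o(\rho).
\end{equation}
Here $K(l_0)=K(l_N)=o(\rho)$, with $K(\infty)=0$.

\medskip\noindent
Step 2. We solve the reduced equations. By \eqref{reduced},
$$
\sum_{k\leq j}b_k-\frac jN\sum_{k\leq N}b_k=-K(l_j)+o(\rho)\quad(j<N),\qquad\sum_{k\leq N}b_k=Nc+o(\rho).
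$$
For large $n$ each of these $N$ functions has opposite signs on the corresponding pair of faces of the box. So the Brouwer degree is $\pm1$ for all $F\in\mathcal F$. By the continuation principle of Leray and Schauder \cite{LS}, the zero set contains a continuum that projects onto $\mathcal F$. At every zero $K(l_j)=o(\rho)$, so $l_j=\bar l_j+o(1)$. In particular, $K'(l_j)/\rho$ lies between two positive constants for $1\le j<N$.

\medskip\noindent
Step 3. We locate the $N$ eigenvalues near zero at such a solution. By \eqref{residual} and Lemma~\ref{glue}(ii), the functions $e_j=\Pi_\psi V_j'=V_j'+O(\ell\rho)$ form a basis of the range of $\Pi_\psi$. Write $\cA_\psi e_j=\sum_kM_{kj}e_k$. Then $M=O(\ell\rho)$. Pairing with $\phi_k^*$ and using \eqref{residual} again, we get
$$
M_{kj}=\langle(\cA_\psi-\cA_j)V_j',\phi_k^*\rangle+O(\ell^2\rho^2).
$$
For $|j-k|\geq2$ this is $o(\rho)$. For $|j-k|=1$ it equals $\langle\cV_kV_j',\phi_k^*\rangle+o(\rho)$. So \eqref{tail} and parity give
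$$
M_{k,k+1}=K'(l_k)+o(\rho),\qquad M_{k+1,k}=K'(l_k)+o(\rho).
$$
The kernel of $\cA_\psi$ contains $\psi'=\sum_j(1+O(\ell\rho))e_j$, so the row sums of $M$ are $o(\rho)$. Up to $o(1)$, the matrix $M/\rho$ is therefore the symmetric matrix of the quadratic form
$$
x\mapsto-\sum_{k<N}\frac{K'(l_k)}{\rho}(x_{k+1}-x_k)^2 .
$$
That matrix has a simple eigenvalue $0$ and $N-1$ uniformly negative eigenvalues. Hence $0$ is a simple eigenvalue of $M$, and the others have negative real part.

\medskip\noindent
Step 4. By Step 3 and Lemma~\ref{glue}, $\eu^{t\cA_\psi}$ decays exponentially in $H^1$ on the spectral complement of $\R\psi'$. Nonlinear stability follows in the usual way, cf.\ \cite{Bengel}. In the moving frame we write a nearby solution as $\psi(\cdot-s(t))+\varphi(t)$ with $\varphi(t)$ in that complement. Since $H^1$ is an algebra, both $\dot s$ and $\varphi_t-\cA_\psi\varphi$ are $O\bigl(\|\varphi\|_{H^1}(|s|+\|\varphi\|_{H^1})\bigr)$. Duhamel's formula and a continuity argument then show that $\varphi$ and $\dot s$ decay exponentially, with bounds proportional to the initial perturbation.
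\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{scaling} we have $m=2\pi^2F^2=8(1+\tan^2\theta_*)$, so
$$
1-4\tan^2\theta_*=\tfrac12(10-m).
$$
Let $\mathcal F$ correspond to $[m_-,m_+]$. For small $\eps=1/\zeta$, \eqref{kappa} shows that $\kappa$ is bounded away from zero and has the sign of $10-m$ whenever $|m-10|\geq\delta$.

Fix such an $\eps$ and apply Theorem~\ref{molecules} with $n_1=1$ and $n_2=\dots=n_{N-1}=0$. With $\lambda=\eu^{-2\pi\alpha/\beta}\in(0,1)$ we obtain
$$
\sum_k(S_k-S_{k-1})^3=3S_1S_2(S_1-S_2)+o(\rho^3)=\bigl(3\lambda(1-\lambda)|\sin\beta\ell_*|^3+o(1)\bigr)\rho^3,
$$
because $\sin\beta\ell_*$ is close to $-1$. For large $n$, Theorem~\ref{drift} now gives (iii).

A reflection that preserves $\psi$ would preserve the longest gap $l_N$ and interchange $l_1$ and $l_{N-1}$, up to $o(1)$. This is impossible, since $l_1-l_{N-1}=2\pi/\beta+o(1)$. So all these solutions are asymmetric.

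Fix a large $n$. The condition $T\geq40Nn/\eps$ holds for all small $d$ on the circle, and for all $d>0$ on the line. Finally, $\omega$ takes both signs on the connected set $\mathcal C$, so it vanishes somewhere.
\end{proof}

\section{Proof of the results on resonant waves (Theorem~\ref{small})}\label{sec:small}

For any $\zeta\in\R$ and $\gamma>0$, equation \eqref{PDE} with $f_0^2=\gamma^{-1}(1+(\zeta-\gamma^{-1})^2)$ has a constant solution $a_0$ with $|a_0|^2=1/\gamma$. Setting $a=a_0(1+v)$, $t=\tau/\gamma$, $D=\gamma d$ and $b=\gamma\zeta-2$, we get
\begin{equation}\label{veq}
\iu v_t=-Dv_{xx}+(b-\iu\gamma)v-\bar v-\mathcal N(v),\qquad\mathcal N(v)=2|v|^2+v^2+|v|^2v .
\end{equation}
We write $v=X+\iu Y$ and choose parameters for which the wave numbers $1$ and $2$ are both critical. The amplitude equations of this resonance and their traveling waves were analyzed by Armbruster, Guckenheimer and Holmes \cite{AGH} and by Proctor and Jones \cite{PJ}. For (i) we show that the LLE realizes the signs for which these waves are stable.

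\begin{proof}[Proof of Theorem~\ref{small}(i)]
Step 1. The given point corresponds to $(D,b,\gamma)=(\frac25,-1,\frac45)$, and the change of parameters is a local diffeomorphism there. At this point the linear part of \eqref{veq} acts on the $k$-th Fourier coefficient of $(X,Y)$ by
$$
A_k=\frac25\begin{pmatrix}-2&k^2\\5-k^2&-2\end{pmatrix}.
$$
The eigenvalues are $0$ and $-\frac85$ for $|k|=1,2$. They have real part $-\frac45$ for all other $k$, and $A_k$ is uniformly diagonalizable for large $|k|$. So the linear flow decays exponentially in $H^1$ on a complement of its four-dimensional kernel.

The center manifold theorem \cite{Carr,HI} gives a local invariant manifold tangent to this kernel. It is $C^6$ jointly with the parameters, respects shifts and reflections, and attracts nearby solutions exponentially with asymptotic phase. The kernels of $A_1,A_2$ are spanned by $\mathsf p=(1,2)$ and $\mathsf q=(2,1)$, with dual vectors $\mathsf p^*=\frac14(2,1)$ and $\mathsf q^*=\frac14(1,2)$. Write the kernel component of $v$ as $z_1\mathsf p\eu^{\iu x}+z_2\mathsf q\eu^{2\iu x}+\text{c.c.}$ By symmetry the reduced system is
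\begin{align*}
\dot z_1&=\mu_1z_1+c_1\bar z_1z_2+(e_{11}|z_1|^2+e_{12}|z_2|^2)z_1+O(|z|^4),\\
\dot z_2&=\mu_2z_2+c_2z_1^2+(e_{21}|z_1|^2+e_{22}|z_2|^2)z_2+O(|z|^4)
\end{align*}
with real coefficients. The eigenvalues $\mu_k=-\gamma+\sqrt{1-(Dk^2+b)^2}$ can be used as parameters in place of $D$ and $b$.

\medskip\noindent
Step 2. We compute the coefficients at the critical point. The quadratic part of $\iu\mathcal N$ is $Q(X,Y)=(-2XY,3X^2+Y^2)$. Let $B(v,w)=Q(v+w)-Q(v)-Q(w)$. Then $Q(\mathsf p)=(-4,7)$, $Q(\mathsf q)=(-4,13)$ and $B(\mathsf p,\mathsf q)=(-10,16)$. Hence
$$
c_1=\mathsf p^*\!\cdot B(\mathsf p,\mathsf q)=-1,\qquad c_2=\mathsf q^*\!\cdot Q(\mathsf p)=\tfrac52 .
$$
The quadratic part of the center manifold is
$$
g_1|z_1|^2+g_2|z_2|^2+\bigl(w_1\bar z_1z_2\eu^{\iu x}+w_2z_1^2\eu^{2\iu x}+w_3z_1z_2\eu^{3\iu x}+w_4z_2^2\eu^{4\iu x}+\text{c.c.}\bigr).
$$
Its coefficients are determined by $\mathsf p^*\!\cdot w_1=\mathsf q^*\!\cdot w_2=0$ and the equations on the left:
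\begin{align*}
A_0g_1&=-2Q(\mathsf p),&g_1&=(-10,-\tfrac{15}2),\\
A_0g_2&=-2Q(\mathsf q),&g_2&=(-10,\tfrac{15}2),\\
A_1w_1&=c_1\mathsf p-B(\mathsf p,\mathsf q),&w_1&=(-\tfrac{45}8,\tfrac{45}4),\\
A_2w_2&=c_2\mathsf q-Q(\mathsf p),&w_2&=(-\tfrac{45}8,\tfrac{45}{16}),\\
A_3w_3&=-B(\mathsf p,\mathsf q),&w_3&=(\tfrac{31}4,\tfrac92),\\
A_4w_4&=-Q(\mathsf q),&w_4&=(\tfrac{25}9,\tfrac{35}{36}).
\end{align*}
Adding the contribution of $\iu|v|^2v$, which is the last summand in each line, we obtain
\begin{align*}
e_{11}&=\mathsf p^*\!\cdot B(\mathsf p,g_1+w_2)-\tfrac{45}4=-\tfrac{55}{16},\\
e_{12}&=\mathsf p^*\!\cdot\bigl(B(\mathsf p,g_2)+B(\mathsf q,w_1+w_3)\bigr)-\tfrac{15}2=-\tfrac{175}8,\\
e_{21}&=\mathsf q^*\!\cdot\bigl(B(\mathsf q,g_1)+B(\mathsf p,w_1+w_3)\bigr)+\tfrac{15}2=-\tfrac{157}8,\\
e_{22}&=\mathsf q^*\!\cdot B(\mathsf q,g_2+w_4)+\tfrac{45}4=-\tfrac{1025}{36}.
\end{align*}

\medskip\noindent
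Step 3. Since $c_1c_2<0$, we can multiply $z_1,z_2$ by real factors so that $c_1=1$ and $c_2=-1$ for all nearby parameters. The $e_{jk}$ stay negative, so $E_k=2e_{1k}+e_{2k}<0$. For small $\sigma>0$ choose
$$
\mu_1=\sigma,\qquad\mu_2=-2\sigma-\sigma^2(4E_1+2E_2),
$$
with $E_k$ evaluated at the critical point. We use the time $\sigma t$ and the shift-invariant variables
$$
r=|z_1|^2/\sigma^2,\qquad\xi+\iu\eta=\bar z_1^2z_2/(\sigma|z_1|^2),\qquad\lambda=\log(r\eta).
$$
With $\eta=\eu^\lambda/r$ the system becomes
\begin{gather*}
\dot r=2r(1+\xi)+O(\sigma),\qquad\dot\xi=-2\xi-r+2\eta^2+O(\sigma),\\
\dot\lambda=\sigma\bigl(E_1(r-4)+E_2(\xi^2+\eta^2-2)+O(\sigma)\bigr),
\end{gather*}
with errors in $C^1$. For $\sigma=0$ the first two right-hand sides and the last bracket vanish at $(r,\xi,\eta)=(4,-1,1)$. There the Jacobian of the first two with respect to $(r,\xi)$ is $\bigl(\begin{smallmatrix}0&8\\-2&-2\end{smallmatrix}\bigr)$, whose eigenvalues have real part $-1$. On their zero curve $\xi=-1$, $r=2+2\eta^2$, both $r$ and $\eta$ have positive derivative with respect to $\lambda$. So the bracket has negative derivative along it.

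The implicit function theorem now gives an equilibrium for small $\sigma$ whose three eigenvalues have negative real part. It persists under small changes of $(D,b,\gamma)$. At this equilibrium $\frac{d}{dt}\arg z_1=\sigma(1+O(\sigma))$. It therefore represents a stable traveling wave whose speed and amplitude are both of exact order $\sigma$.
\end{proof}

For (ii) we use a reduction in which the relative phase of the two modes is an unknown, as in the construction of asymmetric waves in \cite{MS}.

\begin{proof}[Proof of Theorem~\ref{small}(ii)]
For large $j\in\N$ we look for $u(x)=a_0(1+v(jx))$ with $2\pi$-periodic $v$. Let $\varsigma=\sign d$, let $(D,b)$ vary near $\varsigma(\frac23,-\frac53)$, and now set
$$
\gamma=\frac{D}{dj^2}>0,\qquad c=\frac{\omega D}{dj},\qquad\zeta=\frac{b+2}{\gamma}>0 .
$$
Then \eqref{TWE} is equivalent to
$$
\cR(v):=\mathcal Lv-\iu\gamma v-\mathcal N(v)=0,\qquad\mathcal Lv=-Dv''+\iu cv'+bv-\bar v .
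$$
The self-adjoint operator $\mathcal L$ has the eigenvalues $Dk^2+b\pm\sqrt{1+c^2k^2}$, $k\in\N_0$. They are bounded away from zero, except for the two double eigenvalues
$$
\mu_1=D+b+\varsigma\sqrt{1+c^2},\qquad\mu_2=4D+b-\varsigma\sqrt{1+4c^2}.
$$
For large $j$ we use $(\mu_1,\mu_2)$, in a small fixed square around $0$, as parameters in place of $(D,b)$. The four-dimensional eigenspace $E$ is spanned by the shifts of $\varphi_k=X_k\cos kx+\iu Y_k\sin kx$, $k=1,2$. With $t_k=ck/(1+\sqrt{1+c^2k^2})$ the coefficients are
$$
(X_1,Y_1,X_2,Y_2)=\begin{cases}(-t_1,1,1,t_2),&d>0,\\(1,t_1,-t_2,1),&d<0.\end{cases}
$$

Put $r=j^{-3/2}$, $\phi_1=\varphi_1$, $\phi_2=\varphi_2(\cdot+\theta/2)$ and $v_0=r(s\phi_1+\phi_2)$, where $|\theta|\leq1$ and $1\leq s\leq3$. Note that $\gamma=o(r)$, $r=o(|c|)$ and $\gamma c=O(r^2)$. The contraction principle gives $v=v_0+O(r^2)$ in $H^2$, continuous in $(\mu_1,\mu_2,\theta,s)$, with $v-v_0\perp E$ and $\cR(v)\in E$. The projections of $\phi_1,\phi_2,\phi_2',v'$ onto $E$ form a basis. So it suffices to make $\cR(v)$ orthogonal to these four functions. First,
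\begin{equation}\label{M1}
\langle\cR(v),\phi_1\rangle=rs\mu_1\|\phi_1\|_2^2+O(r^2),\qquad\langle\cR(v),\phi_2\rangle=r\mu_2\|\phi_2\|_2^2+O(r^2).
\end{equation}

The quadratic part of $\mathcal N$ is the gradient of $\int(X^3+XY^2)$. At $v_0$ this integral equals $\frac\pi2s^2r^3\Gamma\cos\theta$, where
$$
\Gamma=3X_1^2X_2-Y_1^2X_2+2X_1Y_1Y_2=\begin{cases}-1+O(c^2),&d>0,\\-2c+O(c^3),&d<0.\end{cases}
$$
In both cases $r=o(|\Gamma|)$. We also have $\partial_\theta v_0=\frac r2\phi_2'$, $\langle\mathcal Lv,\phi_2'\rangle=0$, and $\langle\iu\phi_k,\phi_k'\rangle=2\pi kX_kY_k=O(c)$. Hence
\begin{equation}\label{M2}
\langle\cR(v),\phi_2'\rangle=\pi s^2r^2\Gamma\sin\theta+O(r^3)=\pi s^2r^2\Gamma\bigl(\sin\theta+o(1)\bigr).
\end{equation}

Finally, $\mathcal L-\mathcal N$ is the gradient of a shift-invariant functional, so
\begin{equation}\label{M3}
\langle\cR(v),v'\rangle=-\gamma\langle\iu v,v'\rangle=\varsigma\pi\gamma cr^2\bigl(s^2-4+o(1)\bigr).
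\end{equation}
For large $j$ the four functions in \eqref{M1}--\eqref{M3} have opposite signs on opposite faces of the box in $\mu_1,\mu_2,\theta,s$, respectively. By the Poincar\'e-Miranda theorem they have a common zero. The resulting $v=v_0+O(r^2)$ is not constant.
\end{proof}

\section*{Appendix}

Lemma~\ref{NF} is a reversible version of the finitely smooth normal form theorem for families of vector fields, cf.\ \cite{IY}. We go through the standard homotopy proof to check that it respects the reflection.

\begin{proof}[Proof of Lemma~\ref{NF}]
We treat $(\eps,\eps F,c)$ as three small parameters, which gives uniformity in $F$. Start from $v=\psi-\psi_\infty$ and $(z,w)=\frac12(v+v',v-v')$. For $c=0$ the linear part of the first equation is $z'=z-\frac\iu2\eps(z+w)+O(\eps^2)$. For vanishing parameters the system is
$$
z'=z-|z+w|^2(z+w),\qquad w'=-w+|z+w|^2(z+w).
$$
The resonant monomials are those of bidegree $(k+1,k)$ in the first equation and $(k,k+1)$ in the second.

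Fix a large $n$. The Poincar\'e-Dulac procedure removes all other monomials of degree less than $2n$, beginning with the linear ones. If each step is the identity plus non-resonant terms of the current degree, then it is locally unique and smooth in the parameters. By uniqueness it commutes with the reflection. The result is $\mathcal X_0+\cR$, where $\mathcal X_0$ has the form \eqref{normalform} with the stated coefficients and $\cR=O(|(z,w)|^{2n})$.

The field $\mathcal X_0$ leaves the planes $z=0$ and $w=0$ invariant. So the stable and unstable manifolds can be straightened by a symmetric change of variables that is the identity up to $O(|(z,w)|^{2n})$. We then cut off all nonlinear terms radially outside a small ball. The fields $\mathcal X_s=\mathcal X_0+s\cR$, $0\leq s\leq1$, are now reversible, globally $C^1$-close to $(z,-w)$, and leave both planes invariant. Their flows $\varphi_s^t$ satisfy
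$$
|w(t)|\leq\eu^{-t/2}|w(0)|,\qquad|z(-t)|\leq\eu^{-t/2}|z(0)|\qquad(t\geq0).
$$
On bounded sets, the derivatives of the flows up to order nine, including parameter derivatives, and the inverse Jacobians are $O(\eu^{C|t|})$. The exponent $C$ does not depend on $n$.

By Taylor's formula $\cR=\cR_++\cR_-$, with compactly supported fields that vanish to order $n$ on $w=0$ and on $z=0$, respectively. For large $n$ the integrals
$$
\mathcal Y_s=\int_{-\infty}^0(\varphi_s^t)^*\cR_-\,dt-\int_0^\infty(\varphi_s^t)^*\cR_+\,dt
$$
therefore converge in $C^8$. The field $\mathcal Y_s$ vanishes to second order at the origin and solves $[\mathcal X_s,\mathcal Y_s]=\cR$. Its reflection solves the same linear equation, so after averaging we may assume that $\mathcal Y_s$ commutes with the reflection. The flow of $\mathcal Y_s$ from $s=0$ to $s=1$ then conjugates $\mathcal X_0$ to $\mathcal X_1$ and has the required properties.
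\end{proof}

\end{document}
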